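\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}^{N-1}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The mixed least gradient problem]{Uniqueness and Lipschitz regularity in the least gradient problem with mixed boundary conditions}
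\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least gradient problem with a Dirichlet condition on a part $\Gamma$ of the boundary and the natural Neumann condition on the rest, for smooth elliptic anisotropies in every dimension. We show that uniqueness and continuity of solutions are governed by the topological condition $H_1(\overline\Omega,\Gamma;\R)=0$. If it holds and $\Gamma$ has positive mean curvature, we prove a Lipschitz estimate up to every semiconvex portion of the Neumann boundary. In the Riemannian case, we find the optimal rate of blow-up of the gradient where the two boundary conditions meet.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness and regularity in the least gradient problem with mixed boundary conditions. In its classical form, on a bounded domain $\Omega\subset\R^N$, the problem reads
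\begin{equation}\label{LGP}\tag{LGP}
\min\bigg\{\int_\Omega |Du|:\quad u\in BV(\Omega),\quad u|_{\partial\Omega}=f\bigg\}.
\end{equation}
The level sets of its solutions are area-minimising \cite{BGG}. Its basic theory is due to Sternberg, Williams and Ziemer \cite{SWZ}: if $\partial\Omega$ is smooth and has positive mean curvature, then continuous data give a unique solution, this solution is continuous, and it is Lipschitz for $C^{1,1}$ data. For general elliptic anisotropies and connected $\partial\Omega$, Jerrard, Moradifam and Nachman \cite{JMN} proved uniqueness, and continuity for $N\le3$. Zuniga \cite{Zun} obtained continuity in all dimensions in the weighted case from Simon's strict maximum principle \cite{Sim87}.

We prescribe the datum only on a relatively open set $\Gamma\subset\partial\Omega$:
\begin{equation}\label{problem}\tag{$\Gamma$-LGP}
\min\bigg\{\int_\Omega |Du|_\phi:\quad u\in BV(\Omega),\quad u|_{\Gamma}=f\bigg\}.
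\end{equation}
Here $\phi(x,\cdot)$ is a norm depending on the point. A natural Neumann condition holds on the rest of the boundary, so the level sets are $\phi$-minimal hypersurfaces with partially free boundary. The problem comes from free material design \cite{GRS}. In conductivity imaging (see \cite{JMN}), it corresponds to a body which is insulated outside $\Gamma$.

Most of what is known about uniqueness and regularity for \eqref{problem} is planar. G\'orny, Rybka and Sabra \cite{GRS} constructed solutions for special classes of data, and Dweik \cite{Dw} proved existence, uniqueness and $W^{1,p}$ estimates by optimal transport. In arbitrary dimension, G\'orny \cite{Gor} characterised the solutions of the relaxed problem and showed that they attain continuous data under a barrier condition. His examples show that uniqueness fails for disconnected $\Gamma$, and that discontinuities form on $\partial\Gamma$ and at reentrant corners of the Neumann boundary. He also gave a continuity theorem in $\Omega\cup\Gamma$ for weighted integrands and connected $\Gamma$, and observed that the methods of \cite{JMN} do not apply. For $N\ge3$, this left open uniqueness, every quantitative estimate, and the behaviour of solutions on $\partial\Omega\setminus\Gamma$.

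We pursue three aims. The first is to decide when the problem is well posed. The answer is the condition
\begin{equation}\label{T}\tag{T}
H_1(\overline\Omega,\Gamma;\R)=0,
\end{equation}
which says that $\Gamma$ is connected and that its loops generate the first real homology of $\overline\Omega$. Under \eqref{T}, for any smooth elliptic $\phi$ and on any Lipschitz domain, at most one solution attains its datum continuously. This solution is continuous in $\Omega$, and also up to each point of the Neumann boundary near which $\Omega$ is semiconvex, including the edges and vertices of convex domains. Conversely, if $\Omega$ and $\Gamma$ are smooth and \eqref{T} fails, then uniqueness and interior continuity fail for some Riemannian integrand and smooth data. In particular, connectedness of $\Gamma$ is not enough, and \cite[Theorem 4.12]{Gor} needs an additional hypothesis such as \eqref{T}; see Example \ref{ex:torus}. These results are Theorems \ref{thm:continuity} and \ref{thm:necessity}.

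The second aim is a gradient estimate. If \eqref{T} holds and $\Gamma$ has positive $\phi$-mean curvature, we prove in Theorem \ref{thm:lipschitz} that
\begin{equation*}
\|\nabla u\|_{L^\infty(K\cap\Omega)}\le C_K\|f\|_{C^2}
\end{equation*}
for each compact set $K$ consisting of points of $\Omega$, points of $\Gamma$ and semiconvex points of the Neumann boundary. The rest of the boundary need only be Lipschitz. Consequently, the H\"older estimates of \cite{SWZ} hold on such sets with the same exponents.

The third aim is to describe the singularity at $\partial\Gamma$. For smooth $\Omega$ and $\Gamma$ and Riemannian integrands, which include the isotropic and weighted ones, we prove the global bound
\begin{equation*}
|\nabla u(x)|\le \frac{C\|f\|_{C^2}}{\dist(x,\partial\Gamma)}.
\end{equation*}
Hence $u\in W^{1,p}(\Omega)$ for all $p<2$, in every dimension. The bound is optimal at every point of $\partial\Gamma$ in every such domain, and there are smooth data for which $u\notin W^{1,2}(\Omega)$. These are Theorems \ref{thm:junction} and \ref{thm:sharp}. We do not know whether the same rate holds for non-Riemannian integrands.

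Translations do not preserve the Neumann boundary, and the gradient is unbounded near $\partial\Gamma$, so the usual comparison arguments are not available. We approximate $u$ by functions $u_\e$ such that the graph of $u_\e/\e$ has bounded anisotropic mean curvature. Our local estimates on these graphs follow Bombieri, De Giorgi and Miranda \cite{BDM}, Ural'tseva \cite{Ura} and Simon \cite{Sim76}. The mixed problem for minimal graphs goes back to Giusti \cite{Giu}, and anisotropic graphs with a flat free boundary were recently treated by Wang, Wei, Xia and Zhang \cite{WWXZ1,WWXZ2}. Such local estimates are exponential in the oscillation, so they give nothing as $\e\to0$.

The main new step, Theorem \ref{thm:estimate}, is global. If $|\nabla u_\e|$ is not bounded, then the steep part of the graph produces in the limit a closed $1$-form which vanishes on $\Gamma$. By \eqref{T}, it has a primitive vanishing on $\Gamma$. Pairing this primitive with the calibrating vector field shows that the steep part has vanishing area, and a De Giorgi iteration then shows that it is empty. The idea that connectedness of a minimal hypersurface improves the gradient estimate is due to Bombieri and Giusti \cite{BG}. We use neither the regularity theory of minimal hypersurfaces nor a maximum principle for them.

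\section{Preliminaries}

\subsection{Integrands and domains}

Throughout, $N\ge2$ and $\Omega\subset\R^N$ is a bounded connected open set with Lipschitz boundary and outer normal $\nu$. The set $\Gamma\subset\partial\Omega$ is nonempty and relatively open, and its relative boundary satisfies $\Hn(\partial\Gamma)=0$. We write $d=\dist(\cdot,\partial\Omega)$ in $\overline\Omega$. Smooth means $C^\infty$.

\begin{definition}
A function $\phi:\R^N\times\R^N\to[0,\infty)$ is a smooth elliptic integrand if $\phi(x,\cdot)$ is a norm for each $x$, and if on $\{\xi\ne0\}$ the function $\phi$ is smooth and $(\phi^2)_{\xi\xi}$ is positive definite. It is Riemannian if $\phi(x,\xi)=\sqrt{\det\mathfrak g}\,(\mathfrak g^{ij}\xi_i\xi_j)^{1/2}$ for a smooth metric $\mathfrak g$.
\end{definition}

We always assume that $\phi$ is a smooth elliptic integrand, and $\phi^0(x,\cdot)$ denotes the dual norm. The Riemannian integrands are exactly the square roots of smooth positive definite quadratic forms. In particular, they include $a(x)|\xi|$ for smooth $a>0$.

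\begin{definition}
(1) The semiconvex Neumann boundary $S$ is the set of points of $\partial\Omega\setminus\overline\Gamma$ near which, after a rotation, $\Omega=\{x_N>\gamma(x')\}$ with $\gamma+C|x'|^2$ convex for some $C$. \\
(2) A subset of $\partial\Omega$ has positive mean curvature if $\partial\Omega$ is smooth near it and $\dv\phi_\xi(x,\nabla d)<0$ on it. \\
(3) We call $(\Omega,\Gamma)$ a smooth pair if $\partial\Omega$ is smooth and $\Gamma$ is the interior of a smooth compact submanifold with boundary of $\partial\Omega$.
\end{definition}

If $\Omega$ is convex or of class $C^{1,1}$, then $S=\partial\Omega\setminus\overline\Gamma$. Positive mean curvature implies the barrier condition, see \cite[Section 3]{JMN}.

\subsection{The relaxed functional}

For $f\in L^\infty(\Gamma)$ and $u\in BV(\Omega)$, let
\begin{equation*}
\J_f(u)=\int_\Omega|Du|_\phi+\int_\Gamma\phi(x,\nu)\,|u-f|\,d\Hn.
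\end{equation*}

\begin{definition}
A solution with datum $f$ is a minimiser of $\J_f$ in $BV(\Omega)$. It attains $f$ continuously if
\begin{equation*}
\lim_{r\to0}\ \esssup_{\Omega\cap B(y,r)}|u-f(y)|=0\qquad\text{for every }y\in\Gamma.
\end{equation*}
\end{definition}

If some solution has trace $f$ on $\Gamma$, then the minimisers in \eqref{problem} are exactly the solutions with this trace. The next facts are standard; compare \cite{Gor,HKLS,JMN}.

\begin{lemma}\label{lem:basic}
Let $f,f'\in L^\infty(\Gamma)$. \\
(1) The functional $\J_f$ is lower semicontinuous in $L^1(\Omega)$. Solutions exist and satisfy $\inf f\le u\le\sup f$. \\
(2) If $f\le f'$, then $\J_f(u\wedge v)+\J_{f'}(u\vee v)\le\J_f(u)+\J_{f'}(v)$. In particular, if $u,v$ are solutions with data $f,f'$, then so are $u\wedge v$, $u\vee v$. \\
(3) A bounded function $u$ is a solution with datum $f$ if and only if $\chi_{\{u>t\}}$ is a solution with datum $\chi_{\{f>t\}}$ for every $t$. \\
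(4) If $u$ is a solution, $r\le r_0(\Omega)$ and $f\le0$ on $\Gamma\cap B(x,2r)$, then
\begin{equation*}
u\le Cr^{-N}\int_{\Omega\cap B(x,2r)}u_+\qquad\text{a.e. in }\Omega\cap B(x,r).
\end{equation*}
The constant depends only on $\Omega$ and on the bounds for $\phi/|\xi|$ in $\Omega\cap B(x,2r)$.
\end{lemma}

\begin{proof}
Extend all functions outside $\Omega$ by a fixed $W^{1,1}$ function with trace $f$ on $\Gamma$. Let $0\le\psi\le1$ be continuous, with compact support disjoint from $\partial\Omega\setminus\Gamma$. Since $\int_{\R^N}\psi|Du|_\phi$ is lower semicontinuous, so is
\begin{equation}\label{eq:localised}
\int_\Omega\psi\,|Du|_\phi+\int_\Gamma\psi\,\phi(x,\nu)|u-f|\,d\Hn.
\end{equation}
The supremum of these functionals is $\J_f$, so solutions exist by the direct method.

The coarea formula gives $\J_f(u)=\int_\R\J_{\chi_{\{f>t\}}}(\chi_{\{u>t\}})\,dt$. This proves sufficiency in (3). It also shows that $\J_f(u)=\J_{Tf}(Tu)+\J_{f-Tf}(u-Tu)$ for every truncation $T$. If $u$ is a solution and $Tf=f$, then $\J_0(u-Tu)=0$, so $u=Tu$, which completes (1). For any $T$, subadditivity of $(f,u)\mapsto\J_f(u)$ shows that $Tu$ is a solution with datum $Tf$. Truncating to $[t,t+\tau]$, normalising and letting $\tau\to0$ gives necessity in (3). Part (2) is the submodularity of the total variation and of the boundary term.

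For (4), let $t>0$ and let $y\in\Omega\cap B(x,r)$ be a density point of $E=\{u>t\}$. Put $m(\rho)=|E\cap B(y,\rho)|$. Comparison with $E\setminus B(y,\rho)$ and the relative isoperimetric inequality in $\Omega$ give $m^{(N-1)/N}\le Cm'$ for a.e. $\rho<r$. Hence $m(r)\ge cr^N$, and Chebyshev's inequality bounds $t$.
\end{proof}

\subsection{Anzellotti pairings and a div-curl lemma}

Suppose that $\z$ and $\dv\z$ are bounded in $\Omega$ and that $v\in BV(\Omega)$. By \cite{Anz,CFM}, there are a finite measure $(\z,Dv)$ on $\Omega$ and a normal trace $[\z,\nu]\in L^\infty(\partial\Omega)$ such that for all Lipschitz functions $\psi$
\begin{equation}\label{eq:green}
\int_\Omega\psi\,(\z,Dv)+\int_\Omega v\dv(\psi\z)\,dx=\int_{\partial\Omega}\psi v\,[\z,\nu]\,d\Hn.
\end{equation}
If $\phi^0(x,\z)\le1$, then $|(\z,Dv)|\le|Dv|_\phi$ and $|[\z,\nu]|\le\phi(x,\nu)$.

We need an endpoint form of the div-curl lemma of Murat and Tartar \cite{Mur}. Here $\curl\omega$ is the matrix $(\partial_k\omega^i-\partial_i\omega^k)$.

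\begin{lemma}\label{lem:divcurl}
Let $O\subset\R^N$ be open. Suppose that $\z_j\rightharpoonup\z$ weakly* in $L^\infty(O)$, with $\dv\z_j$ bounded in $L^\infty(O)$. Suppose that $\omega_j$ are locally Lipschitz vector fields, $\omega_j\rightharpoonup Dv$ weakly* as measures, and $\curl\omega_j\to0$ in $L^1_{\mathrm{loc}}(O)$. Then
\begin{equation*}
\int\psi\,\z_j\cdot\omega_j\,dx\to-\int v\dv(\psi\z)\,dx\qquad\text{for all }\psi\in C_c^\infty(O).
\end{equation*}
\end{lemma}

\begin{proof}
Let $Y_j$ be the Newtonian potential with $\Delta Y_j=\psi\z_j$. Put $B_j=\curl Y_j$ and $p_j=\nabla\dv Y_j$, so that $\psi\z_j^i=\partial_kB_j^{ik}+p_j^i$. The entries of $B_j$ and $p_j$ are combinations of first derivatives of the potentials of $\psi\z_j$ and $\dv(\psi\z_j)$. Hence they converge locally uniformly to the corresponding fields $B,p$ of $\z$. If $\chi\in C_c^\infty(O)$ equals one on the support of $\psi$, then
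\begin{equation*}
\int\psi\,\z_j\cdot\omega_j=\int(\chi p_j-B_j\nabla\chi)\cdot\omega_j-\frac12\int\chi\,B_j:\curl\omega_j\ \longrightarrow\ \int(\chi p-B\nabla\chi)\cdot Dv.
\end{equation*}
The same identity, applied to $\z$ and to the gradients of mollifications of $v$, identifies the limit.
\end{proof}

\subsection{The topological condition}

By the exact sequence of a pair, \eqref{T} holds if and only if $\Gamma$ is connected and $H_1(\Gamma;\R)\to H_1(\overline\Omega;\R)$ is onto. For simply connected $\Omega$, it just says that $\Gamma$ is connected.

A \emph{collar} is a bounded countable union $V$ of open coordinate cylinders $V_i$ which cover $\Gamma$ and have the following property: $V_i\cap\partial\Omega$ is a Lipschitz graph contained in $\Gamma$, which divides $V_i$ into the connected sets $V_i\cap\Omega$ and $V_i\setminus\overline\Omega$. Condition \eqref{T} enters our estimates only through the next Lemma.

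\begin{lemma}\label{lem:primitive}
Assume \eqref{T} and let $V$ be a collar. Let $\omega$ be a finite vector measure on $\Omega\cup V$ which vanishes on $V\setminus\overline\Omega$ and satisfies $\curl\omega=0$. Then $\omega=Dv$ for some $v\in BV(\Omega)$, extended by zero to $V\setminus\Omega$.
\end{lemma}

\begin{proof}
Locally, $\omega$ has a primitive which is unique up to a constant. Continuation of primitives along loops defines a linear map $H_1(\Omega\cup\Gamma;\R)\to\R$. In $V_i$ there is exactly one primitive $v_i$ which vanishes on $V_i\setminus\overline\Omega$, and $v_i=v_l$ near each point of $\Gamma\cap V_i\cap V_l$. So the map vanishes on loops in $\Gamma$. The inclusion $\Omega\cup\Gamma\subset\overline\Omega$ is a homotopy equivalence, so by \eqref{T} the map is zero.

Thus $\omega$ has a single-valued primitive $v$ along $\Omega\cup\Gamma$. As $\Gamma$ is connected, after adding a constant we have $v=v_i$ near $\Gamma\cap V_i$ for all $i$, and hence in $V_i\cap\Omega$. Finally, $v\in L^1(\Omega)$ by the Poincar\'e inequality.
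\end{proof}

\section{Approximation by graphs}\label{sec:graphs}

In this Section, we construct smooth approximations and prove local estimates on their graphs. Condition \eqref{T} is not used here.

\subsection{The regularised integrand}

Fix a smooth positive function $\Phi(x,\xi)$, defined for $x$ near $\overline\Omega$ and even in $\xi$, such that $\Phi_{\xi\xi}>0$ and
\begin{equation*}
\Phi=\sqrt{m(x)^2+\phi^2}\qquad\text{for }|\xi|\ge1,
\end{equation*}
where $m$ is smooth and positive. For instance, let $q$ be a regularised maximum of $\phi^2$ and $\tau(1+|\xi|^2)$ with $\tau$ small, and take $\Phi=\sqrt{m^2+q}$ with a large constant $m$. For Riemannian $\phi$ we take $m=\sqrt{\det\mathfrak g}$ and $\Phi=\sqrt{m^2+\phi^2}$ for all $\xi$. We have
\begin{equation}\label{eq:structure}
|\Phi-\phi|\le C,\quad|\Phi_x|\le C\Phi,\quad\xi\cdot\Phi_\xi\ge0,\quad|\Phi-\xi\cdot\Phi_\xi|\le C/\Phi,\quad\phi^0(x,\Phi_\xi)\le1.
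\end{equation}
Put
\begin{equation*}
P=(I+\xi\otimes\xi)^{-1/2},\qquad\alpha=\Phi\,\Phi_{\xi\xi},\qquad B=(\Phi_{\xi_ix_k}),\qquad b=\Phi_{\xi\xi}\Phi_x-B\Phi_\xi.
\end{equation*}
For $\xi=\nabla U$, the quantity $|P\nabla\theta|$ is the length of the tangential gradient of $\theta$ on the graph of $U$. Since $\alpha=\phi\,\phi_{\xi\xi}+m^2\Phi^{-2}\phi_\xi\otimes\phi_\xi$ for $|\xi|\ge1$, ellipticity gives
\begin{equation}\label{eq:elliptic}
cP^2\le\alpha\le CP^2.
\end{equation}
Every entry $\beta$ of $\Phi_\xi$, $\alpha$, $B$ or $b$ satisfies
\begin{equation}\label{eq:orderzero}
|\beta|+|\beta_x|\le C,\qquad|\beta_\xi\cdot y|\le C|Py|/\Phi\quad\text{for }y\in\R^N.
\end{equation}
This is clear for $|\xi|\le1$. For $|\xi|\ge1$, replacing $m$ by $\tau m$ turns $\beta$ into a function which is homogeneous of degree zero in $(\xi,\tau)$ and smooth for $\xi\neq0$. So $|\beta_\xi|\le C/\Phi$, and by Euler's identity $|\beta_\xi\cdot\xi|\le C/\Phi$. Together, these say that $|P^{-1}\beta_\xi|\le C/\Phi$.

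Given a smooth function $U$, we evaluate all these quantities at $(x,\nabla U(x))$ and write
\begin{equation*}
W=\Phi,\qquad w=\log W,\qquad\z=\Phi_\xi,\qquad A=W^{-1}|P\,D^2U\,P|.
\end{equation*}

\begin{lemma}\label{lem:bochner}
For every smooth $U$ we have
\begin{gather}
(\z\cdot\nabla)\z=\alpha\nabla w-b,\qquad|\nabla\z|+|\nabla\alpha|+|\nabla b|\le C(1+A+|P\nabla w|),\label{eq:derivatives}\\
\dv(\alpha\nabla w)\ge\z\cdot\nabla\dv\z+cA^2-C(1+|P\nabla w|).\label{eq:bochner}
\end{gather}
Suppose that $\z\cdot\nu=0$ on a smooth hypersurface whose unit normal satisfies $y\cdot D\nu\,y\ge-\Lambda|y|^2$ for tangent vectors $y$, where $\Lambda\ge0$. Then on this hypersurface
\begin{equation}\label{eq:conormal}
\alpha\nabla w\cdot\nu\le C(1+\Lambda),\qquad\alpha\nu\cdot\nu\ge c.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=D^2U$. Then $D\z=\Phi_{\xi\xi}H+B$ and $\nabla W=H\z+\Phi_x$, which gives the identity in \eqref{eq:derivatives}.

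If $|\xi|\ge1$, then $\z\cdot\xi\ge c|\xi|$. So every unit vector has the form $y+t\z$ with $y\perp\xi$ and $|y|+|t|\le C$. We have $|PHy|=|PHPy|\le CWA$ and $|PH\z|\le CW(1+|P\nabla w|)$. Therefore $|PH|\le CW(1+A+|P\nabla w|)$, and this is obvious for $|\xi|\le1$. The inequality in \eqref{eq:derivatives} now follows from \eqref{eq:orderzero}.

Taking the divergence of the identity in \eqref{eq:derivatives}, we get
\begin{equation*}
\dv(\alpha\nabla w)=\z\cdot\nabla\dv\z+\tr\big((D\z)^2\big)+\dv b.
\end{equation*}
By \eqref{eq:elliptic}, $\tr((\Phi_{\xi\xi}H)^2)\ge cA^2$. Hence $\tr((D\z)^2)\ge cA^2-C(1+|D\z|)$, and \eqref{eq:bochner} follows from \eqref{eq:derivatives} and Young's inequality.

On the hypersurface, differentiate $\z\cdot\nu=0$ in the tangent direction $\z$. This gives $(\alpha\nabla w-b)\cdot\nu=-\z\cdot D\nu\,\z\le C\Lambda$. Finally, if $|\xi|\ge1$, the relations $\z\cdot\nu=0$ and $\z\cdot\xi\ge c|\xi|$ bound from below the component of $\nu$ orthogonal to $\xi$. So $|P\nu|\ge c$ for all $\xi$, and we apply \eqref{eq:elliptic}.
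\end{proof}

\subsection{Existence of smooth approximations}\label{sec:approx}

We fix a point $x_0$ and work in one of two situations.
\begin{itemize}
\item[(A)] $x_0\in\Omega\cup S$, the set $V$ is a collar, and $\kappa,h\in C_c^\infty(\R^N)$ satisfy $|h|\le\kappa$ and $\{\kappa>0\}=V$.
\item[(B)] $x_0\in\Omega\cup\Gamma\cup S$, the set $\Gamma$ has positive mean curvature, $V$ is any collar, and $\kappa=h=0$.
\end{itemize}
Situation (A) will give continuity, and (B) the Lipschitz estimate. We call $(f,G,\lambda)$ \emph{admissible data} if
\begin{equation*}
f,G\in C^\infty(\R^N),\qquad|f|,|G|\le1,\qquad0<\lambda\le1,\qquad\lambda|\nabla G|\le1,
\end{equation*}
and if in situation (B) also $\|f\|_{C^2(\R^N)}\le1$. Unless stated otherwise, constants may depend on the objects fixed in (A) or (B), but not on the admissible data or on $\e$. We set
\begin{equation*}
\E(u)=\J_f(u)+\int_\Omega\Big(\frac\kappa2u^2-hu+\frac\lambda2(u-G)^2\Big)dx,\qquad g(x,t)=\kappa t-h+\lambda(t-G).
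\end{equation*}
The functional $\E$ is strongly convex in $L^2(\Omega)$, so it has a unique minimiser.

We also fix a neighbourhood $Q$ of $x_0$ and, for small $\e>0$, domains $\Omega_\e\subset\Omega$. If $x_0\in\Omega$, then $Q$ is a ball with $\overline Q\subset\Omega$. Otherwise $Q$ is a small coordinate cylinder, with $\overline Q\cap\partial\Omega$ contained in $\Gamma$ or in $S$. We put $\Omega_\e=\Omega$, unless $x_0\in S$ and $\partial\Omega$ is not smooth near $x_0$. In that case we replace the boundary graph $\gamma$ by
\begin{equation*}
\chi\,(\gamma*\rho_\e+C\e)+(1-\chi)\gamma\ge\gamma,
\end{equation*}
where $\rho_\e$ is a mollifier and $\chi$ is a cutoff supported in the chart and equal to one near the closed base of $Q$. The domains $\Omega_\e$ are uniformly Lipschitz and converge to $\Omega$. Near $\overline Q$ they are smooth, with curvatures bounded from below uniformly in $\e$. Let $S_\e$ be the smooth part of $\partial\Omega_\e\setminus\overline\Gamma$.

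\begin{proposition}\label{prop:approx}
For admissible data and small $\e$ there is $u_\e\in C^\infty(\Omega_\e\cup S_\e)$ with $|u_\e|\le1$ and the following properties. \\
(1) The field $\z=\Phi_\xi(x,\nabla u_\e/\e)$ satisfies
\begin{equation}\label{eq:weak}
\int_{\Omega_\e}\big(\z\cdot\nabla\psi+g(x,u_\e)\psi\big)\,dx=0\qquad\text{for all Lipschitz $\psi$ vanishing on }\Gamma.
\end{equation}
(2) For fixed data, $u_\e$ converges in $L^1_{\mathrm{loc}}(\Omega)$ to the minimiser of $\E$ as $\e\to0$. \\
(3) In situation (B), for each compact $K\subset\Gamma$ there are $C_K,\delta_K>0$ such that, for $\e,\lambda\le\delta_K$, the function $u_\e$ is smooth up to the boundary near $K$, and $u_\e=f$ and $|\nabla u_\e|\le C_K$ on $K$. If $(\Omega,\Gamma)$ is a smooth pair, $\partial\Gamma\neq\emptyset$ and $\overline\Gamma$ has positive mean curvature, then $C_K$ may be replaced by $C/\dist(\cdot,\partial\Gamma)$, with $C$ independent of $K$.
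\end{proposition}

Note that if $|u|\le1$ and $U=u/\e$, then \eqref{eq:structure} gives
\begin{equation}\label{eq:rhs}
|g(x,u)|\le C,\qquad\z\cdot\nabla[g(x,u)]\ge(\kappa+\lambda)\,\e W-C.
\end{equation}
As in \cite{Sim76,WWXZ2}, we first make the integrand superlinear. The term $\lambda\e W$ then allows a Bernstein argument, as in \cite{Por}.

\begin{proof}
\emph{Step 1: a superlinear problem.} For $M\ge1$, choose a smooth function $\sigma$ with $0\le\sigma'\le\frac12$ and $|\sigma''|\le1$, such that $\sigma=0$ on $(-\infty,\log M]$ and $\sigma'=\frac12$ on $[1+\log M,\infty)$. Put $F_M(t)=\int_0^te^{\sigma(\log s)}ds$. Let $u_M$ minimise
\begin{equation*}
\int_{\Omega_\e}\Big(\e F_M\big(\Phi(x,\nabla u/\e)\big)+\frac\kappa2u^2-hu+\frac\lambda2(u-G)^2\Big)dx
\end{equation*}
among $u\in W^{1,3/2}(\Omega_\e)$ with $u=f$ on $\Gamma$. By truncation, $|u_M|\le1$.

For fixed $M$, the Hessian of $F_M\circ\Phi$ in $\xi$ is comparable to $(1+|\xi|)^{-1/2}I$. Bounded weak solutions of such equations are $C^{1,a}$ in the interior and up to smooth portions of the boundary carrying a smooth Dirichlet condition or a homogeneous conormal condition \cite{LU,Lie}. By Schauder theory, $u_M$ is smooth in $\Omega_\e\cup S_\e$, and in situation (B) also up to $\Gamma$. With $U=u_M/\e$, it satisfies
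\begin{equation}\label{eq:Mproblem}
\dv(e^{\sigma(w)}\z)=g(x,u_M)\quad\text{in }\Omega_\e,\qquad\z\cdot\nu=0\quad\text{on }S_\e.
\end{equation}

\emph{Step 2: barriers on $\Gamma$ in situation (B).} Let $y$ belong to a compact neighbourhood of $K$ in $\Gamma$. For small $r,\tau>0$ and large $L\ge2/\tau$, put
\begin{equation*}
q=d+\tau|x-y|^2,\qquad p=f+\frac Lr\,q,\qquad\Psi=p+2r^{-3}(p-f(y))_+^3.
\end{equation*}
Let $D=\Omega\cap\{q<\tau r^2\}\subset B(y,r)$. The function $rp/L$ is $C^2$-close to $d$, and $\Psi$ is an increasing function of $p$. So the parameters can be chosen, independently of $y$ and $f$, so that $|\nabla\Psi|\ge c$ and $\dv\phi_\xi(x,\nabla\Psi)\le-c$ in $\overline D$. For small $\e$ and $\lambda$ it follows that
\begin{equation*}
\dv\Phi_\xi(x,\nabla\Psi/\e)\le-c/2\le-2\lambda\le g(x,u_M)\qquad\text{in }D.
\end{equation*}
For large $M$ the factor $e^\sigma$ equals one along $\Psi$. Moreover, $\Psi\ge f$ on $\partial D\cap\partial\Omega\subset\Gamma$, while on $\partial D\cap\Omega$ we have $p\ge f(y)+r$ and so $\Psi\ge1$. Testing with $(u_M-\Psi)_+\chi_D$ gives $u_M\le\Psi$ in $D$.

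A lower barrier is obtained by symmetry. Since $\Psi(y)=f(y)$, we get $|\nabla u_M(y)|\le C/r$. Under the last hypothesis in (3), we can take $r=c\dist(y,\partial\Gamma)$ with $c,\tau,L$ independent of $K$.

\emph{Step 3: gradient bounds independent of $M$.} In this step the constants may depend on $\e$ and $\lambda$. By \eqref{eq:Mproblem}, $\dv\z=e^{-\sigma}g-\sigma'\z\cdot\nabla w$. Insert this in \eqref{eq:bochner}, and use \eqref{eq:derivatives}, \eqref{eq:rhs} and $e^{-\sigma(w)}\ge cW^{-1/2}$. The term $cA^2$ absorbs $CA|\nabla w|$, and we obtain
\begin{equation}\label{eq:bernstein}
(\alpha+\sigma'\z\otimes\z):D^2w\ge c\lambda\e W^{1/2}-C(1+|\nabla w|^2).
\end{equation}
Let $\eta=R^2-|x-x_1|^2$, and consider the maximum of $w+4\log\eta$ over $\overline{\Omega}_\e\cap B(x_1,R)$. If it lies in $\Omega_\e$, then \eqref{eq:bernstein} gives $W\eta^4\le C$. If it lies at a point covered by Step 2, then $W\le C$ there. This bounds $W$ locally in $\Omega_\e$ and near $K$.

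For $y\in S_\e$, take $x_1=y-r\nu(y)$, with $r$ so small that $\overline{B(x_1,r)}$ meets $\partial\Omega_\e$ only at $y$. As $R\downarrow r$, on $\partial\Omega_\e\cap B(x_1,R)$ we have $\eta\to0$ and $\nabla\eta+2r\nu\to0$ uniformly. By \eqref{eq:conormal}, for $R$ close to $r$ we get $\alpha\nabla(w+4\log\eta)\cdot\nu<0$ on this set. At a boundary maximum the gradient would be a nonnegative multiple of $\nu$, so the maximum lies in $\Omega_\e$. Hence $W$ is bounded near $y$ as well.

\emph{Step 4: passing to the limit.} By Step 3 and elliptic regularity, a subsequence of $u_M$ converges to some $u_\e$, smoothly on compact subsets of $\Omega_\e\cup S_\e$ and near each $K$ with $\e,\lambda\le\delta_K$. This gives (3). Comparison with $f$ bounds $\int W$, so the fluxes $e^{\sigma}\z$ are bounded in $L^2(\Omega_\e)$. They converge pointwise, hence weakly, and (1) follows.

For (2) we argue as in \cite{MRS}. By \eqref{eq:structure}, $e^\sigma\z\cdot\nabla u_M\ge\phi(x,\nabla u_M)-C\e$. Testing the weak form of \eqref{eq:Mproblem} with $u_M-f$ therefore gives
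\begin{equation*}
\int_{\Omega_\e}\phi(x,\nabla u_M)\le C\e+\int_{\Omega_\e}\big(e^\sigma\z\cdot\nabla f-g(x,u_M)(u_M-f)\big).
\end{equation*}
Let $M\to\infty$ and then $\e\to0$ along a subsequence, using the lower semicontinuity of \eqref{eq:localised}. We obtain limits $u\in BV(\Omega)$ and $\z$ such that $\phi^0(x,\z)\le1$, $\dv\z=g(x,u)$, $[\z,\nu]=0$ a.e. on $\partial\Omega\setminus\Gamma$, and
\begin{equation*}
\J_f(u)\le\int_\Omega\big(\z\cdot\nabla f-g(x,u)(u-f)\big).
\end{equation*}
For $v\in BV(\Omega)\cap L^2(\Omega)$, formula \eqref{eq:green} applied to $v-f$ gives $\int\z\cdot\nabla f\le\J_f(v)+\int g(x,u)(v-f)$. So $\J_f(u)\le\J_f(v)+\int g(x,u)(v-u)$, and by convexity $u$ is the minimiser of $\E$.
\end{proof}

\subsection{Local estimates on the graph}

From now on $U=u_\e/\e$, and $\mu$ is the measure $W\,dx$ on $\Omega_\e$. It is comparable to the area measure of the graph $\Sigma$ of $U$. If $x_0\in\Gamma$, we assume that $\e,\lambda\le\delta_K$ for $K=\overline Q\cap\Gamma$.

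\begin{lemma}\label{lem:sobolev}
For all $t\in\R$,
\begin{equation}\label{eq:slab}
\mu(\{|U-t|\le3\})\le C.
\end{equation}
If $\theta\ge0$ is a Lipschitz function on $\overline\Omega_\e$ which is supported in $Q$ and vanishes on $\Gamma$, then
\begin{equation}\label{eq:sobolev}
\int_{\partial\Omega_\e}\theta W\,d\Hn+\|\theta\|_{L^{N/(N-1)}(\mu)}\le C\int(|P\nabla\theta|+\theta)\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the truncation to $[-3,3]$. Test \eqref{eq:weak} with $\psi_i\,T(U-t)$, where $\psi_i\in C_c^\infty(\Omega_\e)$ increase to $1$ and $\int|\nabla\psi_i|\le C$. Since $\z\cdot\nabla U\ge W-C$, we get \eqref{eq:slab}.

The boundary integral in \eqref{eq:sobolev} is present only if $x_0\in S$. In that case choose a constant vector $e$ with $e\cdot\nu\ge c$ on $Q\cap S_\e$, and let $Y=We-(e\cdot\nabla U)\z$. Then
\begin{equation*}
\dv Y=e\cdot\Phi_x-(e\cdot\nabla U)\,g,\qquad Y\cdot\nu=We\cdot\nu\quad\text{on }S_\e.
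\end{equation*}
By \eqref{eq:structure}, $|Y|+|\dv Y|\le CW$ and $|Y\cdot\nabla U|\le C$, so $|P^{-1}Y|\le CW$. The divergence theorem for $\theta Y$ bounds the first term of \eqref{eq:sobolev}.

For the second term we use the Federer--Fleming isoperimetric inequality \cite[4.2.10]{Fed}: for $k\ge1$, a compactly supported integral $k$-cycle of mass $\M$ bounds an integral current of mass at most $C\M^{(k+1)/k}$. This holds within $(\overline\Omega_\e\cap\overline Q)\times\R$ with a uniform constant, because this set is uniformly bi-Lipschitz to a convex set.

For a.e. $s>0$, the part of $\Sigma$ over $\{\theta>s\}$ is an integral current $T_s$. We find $T'$ with $\partial T'=\partial T_s$ and $\M(T')\le\min\{\M(T_s),C\M(\partial T_s)^{N/(N-1)}\}$, and then $R$ with $\partial R=T_s-T'$ and $\M(R)\le C\M(T_s)^{(N+1)/N}$. The field $(-\z,W-\z\cdot\nabla U)$, taken independent of the last variable, is bounded and has bounded divergence. Its flux through $T_s$ is $\mu(\{\theta>s\})$. By Stokes' theorem,
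\begin{equation*}
\M(T_s)\le C\M(\partial T_s)^{N/(N-1)}+C\M(T_s)^{(N+1)/N}.
\end{equation*}
Treating small and large values of $\M(T_s)$ separately, we deduce $\M(T_s)^{(N-1)/N}\le C(\M(\partial T_s)+\M(T_s))$. Now integrate in $s$. By Minkowski's inequality, the left side controls $\|\theta\|_{L^{N/(N-1)}(\mu)}$. By the coarea formula,
\begin{equation*}
\int_0^\infty\M(\partial T_s)\,ds\le C\int|P\nabla\theta|\,d\mu+C\int_{\partial\Omega_\e}\theta W\,d\Hn,
\end{equation*}
and the last term has already been estimated.
\end{proof}

\begin{lemma}\label{lem:caccioppoli}
Let $k\in\R$, and let $\eta\ge0$ be a Lipschitz function with compact support in $\R^N\times\R$, evaluated at $(x,U(x))$. Suppose that the projection of its support meets $\partial\Omega_\e$ only in $Q\cap S_\e$, or at points of $\Gamma$ near which $U$ is smooth and $w<k$. Then
\begin{equation}\label{eq:caccioppoli}
\int_{\{w>k\}}\eta^2\big(|P\nabla w|^2+\kappa\e(W-e^k)\big)\,d\mu\le C\int_{\{w>k\}}(\eta^2+|D\eta|^2)\,d\mu.
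\end{equation}
\end{lemma}

\begin{proof}
Since $|P\nabla U|\le1$, we have $|P\nabla[\eta(x,U)]|\le2|D\eta|$. Multiply \eqref{eq:bochner} by $(W-e^k)_+\eta^2$ and integrate by parts. By \eqref{eq:elliptic}, \eqref{eq:conormal} and \eqref{eq:rhs}, the left side of \eqref{eq:caccioppoli} is at most
\begin{equation*}
C\int_{\{w>k\}}\eta(\eta+|D\eta|)(1+|P\nabla w|)\,d\mu+C\int_{S_\e}(W-e^k)_+\eta^2\,d\Hn.
\end{equation*}
The divergence theorem for $(1-e^{k-w})_+\eta^2Y$, with $Y$ as in the previous proof, bounds the second term by a multiple of the first. We conclude by Young's inequality.
\end{proof}

\begin{lemma}\label{lem:degiorgi}
Let $r\le1$ and $\overline{B(x_0,r)}\subset Q$. For $t\in\R$ write $Z_\rho=B(x_0,\rho)\cap\{|U-t|<\rho\}$. There is $\delta_0>0$, independent of $t$ and $k$, with the following property. If $w<k$ on $\Gamma\cap\overline Q$ and $\mu(Z_r\cap\{w>k\})\le\delta_0$, then $w\le k+1$ in $Z_{r/2}$.
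\end{lemma}

\begin{proof}
Put $k_i=k+1-2^{-i}$, $r_i=(1+2^{-i})r/2$ and $y_i=\mu(Z_{r_i}\cap\{w>k_i\})$. Let $\eta$ be a cutoff between $Z_{r_{i+1}}$ and $Z_{r_i}$ with $|D\eta|\le C2^i/r$. Apply \eqref{eq:sobolev} to $\theta=\eta\min\{(w-k_i)_+,2^{-i-1}\}$, and estimate the gradient term by H\"older's inequality and \eqref{eq:caccioppoli}. This gives
\begin{equation*}
y_{i+1}\le(C4^ir^{-1}y_i)^{N/(N-1)}.
\end{equation*}
So $y_i\to0$ if $y_0$ is small enough.
\end{proof}

\section{Uniqueness and regularity of solutions}\label{sec:main}

\subsection{The uniform gradient estimate}

All the positive results of the paper rest on the following Theorem.

\begin{theorem}\label{thm:estimate}
Assume \eqref{T}, and consider situation (A) or (B). There are $\rho,\delta,C>0$ such that for all admissible data and all $\e$ with $\e,\lambda\le\delta$,
\begin{equation*}
|\nabla u_\e|\le C\qquad\text{in }\Omega_\e\cap B(x_0,\rho).
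\end{equation*}
\end{theorem}

\begin{proof}
Suppose not. Then there are admissible data with $\e_j,\lambda_j\to0$, and points $x_j\to x_0$ such that $\e_jW_j(x_j)\to\infty$. Put
\begin{equation*}
t_j=U_j(x_j),\qquad L_j=\tfrac13\log\big(\e_jW_j(x_j)\big),\qquad k_j=L_j-\log\e_j,
\end{equation*}
so that
\begin{equation}\label{eq:levels}
L_j\to\infty,\qquad\e_je^{k_j}\to\infty,\qquad w_j(x_j)=k_j+2L_j.
\end{equation}
Fix $\zeta\in C_c^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Define
\begin{equation*}
\varphi_j=\min\{1,(w_j-k_j)_+/L_j\},\qquad\omega_j=\varphi_j\,\zeta(U_j-t_j)\,\nabla U_j,
\end{equation*}
and extend $\omega_j$ by zero outside $\Omega_{\e_j}$. By \eqref{eq:slab}, $\omega_j$ is bounded in $L^1(\R^N)$. Since $k_j\to\infty$, for large $j$ we have
\begin{equation}\label{eq:positive}
\z_j\cdot\omega_j\ge\tfrac12\varphi_j\,\zeta(U_j-t_j)\,W_j\ge0.
\end{equation}
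Let $O=\Omega$ in situation (A), and $O=\Omega\cup V$ in situation (B).

\emph{Step 1: the limit of $\omega_j$ is a gradient.} In situation (B), Proposition \ref{prop:approx}(3) and \eqref{eq:levels} show that $w_j<k_j$ on any given compact subset of $\Gamma$ for large $j$. So in both situations, for compact $K\subset O$ and large $j$, the field $\omega_j$ is Lipschitz near $K$ and Lemma \ref{lem:caccioppoli} applies there with $k=k_j$.

The field $\zeta(U_j-t_j)\nabla U_j$ is a gradient. Hence only the component of $\nabla\varphi_j$ orthogonal to $\nabla U_j$ contributes to $\curl\omega_j$. By \eqref{eq:slab}, \eqref{eq:caccioppoli} and H\"older's inequality,
\begin{equation*}
\int_K|\curl\omega_j|\,dx\le\frac C{L_j}\int_{K\cap\{w_j>k_j\}}\zeta(U_j-t_j)\,|P\nabla w_j|\,d\mu_j\le\frac{C_K}{L_j}\to0.
\end{equation*}
Along a subsequence, $\omega_j$ converges weakly* in $O$ to a finite measure $\omega$ with $\curl\omega=0$.

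In situation (B), $\omega$ vanishes on $V\setminus\overline\Omega$. In situation (A), $\kappa$ has a positive minimum on each compact $K\subset V\cap\Omega$. So \eqref{eq:caccioppoli} with $k=k_j-1$ gives
\begin{equation*}
\int_K|\omega_j|\,dx\le C\mu_j\big(K\cap\{w_j>k_j\}\cap\{|U_j-t_j|\le2\}\big)\le\frac{C_K}{\e_je^{k_j}}\to0.
\end{equation*}
Thus $\omega=0$ in $V\cap\Omega$, and we extend it by zero to $V$. In both situations, Lemma \ref{lem:primitive} gives $\omega=Dv$ with $v\in BV(\Omega)$ and $v=0$ in $V\setminus\Omega$. In situation (A), $v=0$ in all of $V$.

\emph{Step 2: the steep part has vanishing area in $O$.} Extend $\z_j$ by zero to $\Omega$, and let $\z$ be its weak* limit along a further subsequence. By \eqref{eq:weak} and $\lambda_j\to0$, the function $\dv\z$ is bounded and vanishes a.e. on $\{\kappa=0\}$. Also, $[\z,\nu]=0$ a.e. on $\partial\Omega\setminus\overline\Gamma$, hence a.e. on $\partial\Omega\setminus\Gamma$. In particular $v\dv\z=0$, and \eqref{eq:green} gives
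\begin{equation}\label{eq:zero}
\int_\Omega(\z,Dv)-\int_\Gamma v\,[\z,\nu]\,d\Hn=0.
\end{equation}
We claim that for $\psi\in C_c^\infty(O)$
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}\int\psi\,\z_j\cdot\omega_j\,dx=-\int_\Omega v\dv(\psi\z)\,dx=\int_\Omega\psi\,(\z,Dv)-\int_\Gamma\psi v\,[\z,\nu]\,d\Hn.
\end{equation}
The second equality is \eqref{eq:green}. The first is local, and inside $\Omega$ it is Lemma \ref{lem:divcurl}. Near a point of $\Gamma$ in situation (B), flatten the boundary, transform $\z_j$ by the Piola transformation, and reflect its normal component evenly and its tangential components oddly. The extended fields and their divergences remain bounded. So Lemma \ref{lem:divcurl} applies again, and the exterior contributes nothing because $\omega_j$ and $v$ vanish there.

By \eqref{eq:positive}, the left side of \eqref{eq:limit} is nonnegative and nondecreasing in $\psi\ge0$. As $\psi$ increases to $1$ in $O$, the right side tends to the left side of \eqref{eq:zero}; in situation (A), recall that $v=0$ on $\Gamma$. So the limit in \eqref{eq:limit} is zero for every $\psi$. Let
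\begin{equation*}
N_j=\{w_j>k_j+L_j\}\cap\{|U_j-t_j|<1\}.
\end{equation*}
By \eqref{eq:positive}, we have proved that
\begin{equation}\label{eq:small}
\mu_j(N_j\cap K)\to0\qquad\text{for every compact }K\subset O.
\end{equation}

\emph{Step 3: area does not concentrate on the Neumann boundary.} Let $x_0\in S$, and fix $r$ as in Lemma \ref{lem:degiorgi}. The functions $\chi_j=\int_{-\infty}^{U_j-t_j}\zeta$ are bounded, and by \eqref{eq:slab} so are their total variations. Along a subsequence they converge a.e. to some $\chi\in BV(\Omega)$. For $0\le\psi\in C_c^\infty(Q)$, the conormal condition and \eqref{eq:green} give
\begin{equation*}
\int_{\Omega_{\e_j}}\psi\,\z_j\cdot\nabla\chi_j=-\int_{\Omega_{\e_j}}\chi_j\dv(\psi\z_j)\ \longrightarrow\ -\int_\Omega\chi\dv(\psi\z)=\int_\Omega\psi\,(\z,D\chi).
\end{equation*}
Hence
\begin{equation*}
\limsup_{j\to\infty}\int\psi\,\zeta(U_j-t_j)\,d\mu_j\le C\int_\Omega\psi\,|D\chi|+C\int_\Omega\psi\,dx.
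\end{equation*}
Take $\psi\le1$ equal to one near $\partial\Omega\cap\overline{B(x_0,r)}$ and supported in a thin neighbourhood of $\partial\Omega$. The right side is then as small as we wish, because $|D\chi|$ is a finite measure on the open set $\Omega$.

\emph{Step 4: conclusion.} By \eqref{eq:small}, and by Step 3 if $x_0\in S$, we have $\mu_j(N_j\cap B(x_0,r))\to0$. Lemma \ref{lem:degiorgi} gives $w_j(x_j)\le k_j+L_j+1$ for large $j$. This contradicts \eqref{eq:levels}.
\end{proof}

The function $G$ allows us to transfer this estimate to an arbitrary solution, before we know that solutions are unique.

\begin{corollary}\label{cor:transfer}
Assume \eqref{T}, and consider situation (A) or (B). Let $u$ be a solution with datum $f$, where $|f|\le1$ in (A), and $\|f\|_{C^2(\R^N)}\le1$ in (B). Suppose that $|\kappa u-h|\le\tau\kappa$ in $\Omega$ for some $\tau\ge0$. Then there is a function $\widetilde u$ such that
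\begin{equation*}
|\nabla\widetilde u|\le C\quad\text{and}\quad|\widetilde u-u|\le\tau\qquad\text{in }\Omega\cap B(x_0,\rho),
\end{equation*}
with $C,\rho$ from Theorem \ref{thm:estimate}. If $x_0\in\Gamma$, then $\widetilde u=f$ on $\Gamma$ near $x_0$.
\end{corollary}

\begin{proof}
Take $G\in C_c^\infty(\R^N)$ with $|G|\le1$, and then a small $\lambda\le\delta$ with $\lambda|\nabla G|\le1$. Let $u_G$ be the minimiser of $\E$. If $f$ is smooth, Theorem \ref{thm:estimate} and Proposition \ref{prop:approx} show that $|\nabla u_G|\le C$ in $\Omega\cap B(x_0,\rho)$, and that $u_G=f$ on $\Gamma$ near $x_0$ if $x_0\in\Gamma$. For general $f$ this follows by approximation, in $L^1(\Gamma)$ in (A) and by mollification in (B). Indeed, replacing $f$ by $f'$ changes the strongly convex functional $\E$ by at most $C\|f-f'\|_{L^1(\Gamma)}$, so the minimisers converge in $L^2(\Omega)$.

Let $\widehat u=(u_G\wedge(u+\tau))\vee(u-\tau)$. Since $u\pm\tau$ are solutions with data $f\pm\tau$, Lemma \ref{lem:basic}(2) gives $\J_f(\widehat u)\le\J_f(u_G)$. Where $\kappa>0$, the function $s\mapsto\frac\kappa2s^2-hs$ has its minimum in $[u-\tau,u+\tau]$, so this term does not increase either. Finally, $|\widehat u-u|\le|u_G-u|$. With norms in $L^2(\Omega)$, strong convexity yields
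\begin{equation*}
\|\widehat u-u_G\|^2\le\tfrac2\lambda\big(\E(\widehat u)-\E(u_G)\big)\le\|\widehat u-G\|^2-\|u_G-G\|^2\le2\|\widehat u-u_G\|\,\|u-G\|.
\end{equation*}
Let $G\to u$ in $L^2(\Omega)$. Then $\|\widehat u-u_G\|\to0$, and any limit point $\widetilde u$ of the functions $u_G$ in $\Omega\cap B(x_0,\rho)$ has the required properties.
\end{proof}

\subsection{Continuity, uniqueness and Lipschitz regularity}

The first result needs no smoothness of $\Gamma$.

\begin{theorem}\label{thm:continuity}
Let $\phi$ be a smooth elliptic integrand, assume \eqref{T}, and let $f\in C(\Gamma)$ be bounded. Then at most one solution attains $f$ continuously, and such a solution belongs to $C(\Omega\cup\Gamma\cup S)$.
\end{theorem}

By \cite[Theorem 4.4]{Gor}, every solution attains $f$ continuously if $\Omega$ satisfies the barrier condition and the Lipschitz extension property near $\Gamma$. Under those hypotheses and \eqref{T}, problem \eqref{problem} therefore has exactly one solution. The set $S$ cannot be replaced by $\partial\Omega\setminus\overline\Gamma$, because solutions may be discontinuous at a reentrant corner \cite[Example 4.8]{Gor}.

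\begin{proof}
We may assume that $|f|\le1$. Let $u$ attain $f$ continuously, and let $\tau>0$. Choose a collar $V=\bigcup V_i$ and points $y_i\in\Gamma$ such that $|u-f(y_i)|\le\tau$ in $V_i\cap\Omega$. Choose smooth $\psi_i\ge0$ with $\{\psi_i>0\}=V_i$ and $\|\psi_i\|_{C^i}\le2^{-i}$. Put $\kappa=\sum\psi_i$ and $h=\sum f(y_i)\psi_i$. We are in situation (A), and $|\kappa u-h|\le\tau\kappa$. By Corollary \ref{cor:transfer}, the essential oscillation of $u$ at any $x_0\in\Omega\cup S$ is at most $2\tau$. As $\tau$ is arbitrary, $u$ is continuous.

Now let $u_1,u_2$ be two solutions which attain $f$ continuously. By Lemma \ref{lem:basic}(2), we may assume that $u_1\le u_2$. For $t\in\R$, let $u_*$ equal $u_2$ on $\{u_1>t\}$ and $u_1$ elsewhere. Then
\begin{equation*}
\{u_*>s\}=\{u_1>s\}\quad\text{for }s<t,\qquad\{u_*>s\}=\{u_2>s\}\cap\{u_1>t\}\quad\text{for }s\ge t.
\end{equation*}
By Lemma \ref{lem:basic}(2) and (3), $u_*$ is a solution. It lies between $u_1$ and $u_2$, so it attains $f$ continuously. By the first part, it has a continuous representative.

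Each point of $D=\{u_1<u_2\}$ lies in a ball on which $\sup u_1<\inf u_2$. If $u_1$ were not constant on this ball, a value $t$ strictly between its infimum and supremum would make $u_*$ discontinuous there. So $u_1$ is locally constant in $D$. The same argument for $-u_2\le-u_1$ shows that $u_2$ is locally constant in $D$. Hence the continuous function $u_2-u_1$ is a positive constant on each component of $D$, and such a component is open and closed in $\Omega$. The boundary values exclude $D=\Omega$, so $D$ is empty.
\end{proof}

\begin{theorem}\label{thm:lipschitz}
Let $\phi$ be a smooth elliptic integrand, assume \eqref{T}, and let $\Gamma$ have positive mean curvature. \\
(1) For every bounded $f\in C(\Gamma)$ there is exactly one solution $u_f$. It is continuous in $\Omega\cup\Gamma\cup S$ and equals $f$ on $\Gamma$. The map $f\mapsto u_f$ preserves order, and $\|u_f-u_{f'}\|_\infty\le\|f-f'\|_\infty$. \\
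(2) For every compact $K\subset\Omega\cup\Gamma\cup S$ there is $C=C(\Omega,\Gamma,\phi,K)$ such that
\begin{equation*}
|u_f(x)-u_f(y)|\le C\|f\|_{C^2(\R^N)}|x-y|\qquad\text{for all }x,y\in K,\ f\in C^2(\R^N).
\end{equation*}
\end{theorem}

\begin{proof}
Let $\|f\|_{C^2}\le1$, and let $u$ be any solution. Apply Corollary \ref{cor:transfer} in situation (B) with $\tau=0$. It shows that $u$ is Lipschitz near each point of $\Omega\cup\Gamma\cup S$, with a constant and a neighbourhood independent of $f$, and that $u=f$ on $\Gamma$. So every solution attains $f$ continuously, and Theorem \ref{thm:continuity} gives uniqueness. Covering $K$ and scaling $f$, we obtain (2).

Now let $f$ be bounded and continuous, let $u$ be a solution, and let $y\in\Gamma$. Choose smooth $f_\pm$ with $f_-\le f\le f_+$ on $\Gamma$ and $f_\pm(y)$ close to $f(y)$. By Lemma \ref{lem:basic}(2), $u\vee u_{f_+}$ is a solution with datum $f_+$, so $u\le u_{f_+}$. Likewise $u\ge u_{f_-}$. Hence $u$ attains $f$ continuously, and Theorem \ref{thm:continuity} applies. Order preservation follows from uniqueness and Lemma \ref{lem:basic}(2). It implies the last inequality, since $u_{f+c}=u_f+c$.
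\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{thm:lipschitz}, let $0<a\le1$. If $f\in C^{0,a}(\R^N)$, then $u_f\in C^{0,a/2}(K)$. If $f\in C^{1,a}(\R^N)$, then $u_f\in C^{0,(1+a)/2}(K)$.
\end{corollary}

\begin{proof}
Let $s=a$ or $s=1+a$, respectively. Mollifying $f$ at scale $r\le1$ gives $|u_f(x)-u_f(y)|\le Cr^s+Cr^{s-2}|x-y|$. Take $r=|x-y|^{1/2}$.
\end{proof}

\subsection{Necessity of the topological condition}

For a smooth pair, \eqref{T} is also necessary for Theorem \ref{thm:lipschitz}(1) to hold for all integrands. The obstruction is a minimal hypersurface whose boundary is entirely free.

\begin{theorem}\label{thm:necessity}
Let $(\Omega,\Gamma)$ be a smooth pair for which \eqref{T} fails. Then there are a Riemannian integrand, for which $\overline\Gamma$ has positive mean curvature, and a smooth datum with a continuum of solutions that are discontinuous inside $\Omega$.
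\end{theorem}

\begin{proof}
There is a smooth map $\overline\Omega\to\R/\mathbb Z$, zero near $\overline\Gamma$, which represents a nonzero class in $H^1(\overline\Omega,\overline\Gamma;\mathbb Z)$. A generic fibre is dual to this class. It is a compact two-sided hypersurface, transversal to $\partial\Omega$ and disjoint from $\overline\Gamma$. Some component $Y$ of the fibre is dual to a nonzero class, and then each component of $\overline\Omega\setminus Y$ meets $\Gamma$. So the two sides of $Y$ can be joined to $\Gamma$ by arcs avoiding $Y$. The arcs can be taken disjoint, by letting the second run alongside the first from the point where it first meets it.

Let $\mathcal N\cong Y\times[-4,4]$ be a tubular neighbourhood of $Y$ in $\overline\Omega\setminus\overline\Gamma$, with second coordinate $s$. Let $\phi_0$ be the integrand of a metric which is a product on $\mathcal N$. Attach to the sets $\{2<\pm s<4\}$ thin tubes along the arcs, outside $\mathcal N$. We obtain connected Lipschitz domains $R_\pm\subset\Omega$ with disjoint closures, each having an open piece of $\Gamma$ in its boundary.

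Fix a smooth $f$ equal to $1$ near $\overline R_+$ and to $0$ near $\overline R_-$. Fix a cutoff $\chi$ equal to $1$ on $R_\pm$ and to $0$ on $\{|s|\le1\}\cup\{\nabla f\ne0\}$. For small $\delta>0$, set
\begin{equation*}
\phi=\big(\delta+(1-\delta)\chi\big)\,a_\delta\,\phi_0.
\end{equation*}
Here $a_\delta$ is smooth and positive, $1\le a_\delta\le2$ in $\overline\Omega$, and $a_\delta=1$ on $\mathcal N$. Near $\overline\Gamma$ we take $a_\delta=1+e^{-Ld}$, with $L$ so large that $\overline\Gamma$ has positive mean curvature.

Let $u$ be a solution. Then $\J_f(u)\le\J_f(f)\le C\delta$, with $C$ independent of $\delta$. The Poincar\'e inequality with a boundary term gives $\|u-1\|_{L^1(R_+)}+\|u\|_{L^1(R_-)}\le C\delta$. By Lemma \ref{lem:basic}(4), for small $\delta$ we have $u>\frac23$ near $\{s=3\}$ and $u<\frac13$ near $\{s=-3\}$.

Let $T$ be the truncation to $[\frac13,\frac23]$. Integrating along the $s$-lines, we get
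\begin{equation*}
\int_{\{|s|<3\}}|DTu|_\phi\ge\tfrac\delta3\operatorname{vol}(Y).
\end{equation*}
For each $\tau\in(-1,1)$, the function $\frac13+\frac13\chi_{\{s>\tau\}}$ attains this bound, and it agrees with $Tu$ near $\{|s|=3\}$. In the decomposition $u=(u-Tu)+Tu$, replace the last term by this function on $\{|s|<3\}$. The total variation does not increase, so we obtain a solution $u_\tau$. The difference of two of these solutions is discontinuous, so at most one of them is continuous.
\end{proof}

\begin{example}\label{ex:torus}
Let $\Omega\subset\R^3$ be a smooth solid torus, one section of which is a straight cylinder, and let $\Gamma$ be a small disc in $\partial\Omega$ away from this section. In the proof above we may take for $Y$ a cross-section of the cylinder, and $\phi_0=|\xi|$. We get a smooth weight and a smooth datum with solutions that jump across a meridian disc. Both $\partial\Omega$ and $\Gamma$ are connected and the barrier condition holds near $\Gamma$, so \cite[Theorem 4.12]{Gor} fails as stated. Its proof uses that a component of a level set bounds a region in $\Omega$, and a meridian disc does not.
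\end{example}

\section{Behaviour of solutions near $\partial\Gamma$}\label{sec:junction}

In this Section, $(\Omega,\Gamma)$ is a smooth pair which satisfies \eqref{T}, and $\partial\Gamma\ne\emptyset$.

\subsection{The upper bound}

The set $\partial\Gamma$ has codimension two, so the distance from it is almost subharmonic on every minimal graph. We use it as a weight in a maximum principle for the gradient, in the manner of Korevaar \cite{Kor}.

\begin{theorem}\label{thm:junction}
Let $\phi$ be Riemannian, and let $\overline\Gamma$ have positive mean curvature. There is $C=C(\Omega,\Gamma,\phi)$ such that for every $f\in C^2(\R^N)$
\begin{equation*}
|\nabla u_f(x)|\le\frac{C\|f\|_{C^2(\R^N)}}{\dist(x,\partial\Gamma)}\qquad\text{for a.e. }x\in\Omega.
\end{equation*}
In particular, $\nabla u_f\in L^{2,\infty}(\Omega)$, and $u_f\in W^{1,p}(\Omega)$ for all $p<2$.
\end{theorem}

\begin{proof}
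By Theorem \ref{thm:lipschitz}(1), we may assume that $f$ is smooth and $\|f\|_{C^2}\le1$. We use situation (B) with $G=0$. Here $\Omega_\e=\Omega$, and $u_\e$ does not depend on $x_0$. As $\e\to0$ and then $\lambda\to0$, we have $u_\e\to u_f$, because the minimisers of $\E$ form a minimising sequence for $\J_f$. From now on, lengths, normals and derivatives refer to the metric $\mathfrak g$.

\emph{Step 1: the Jacobi inequality.} Put
\begin{equation*}
U=u_\e/\e,\qquad\mathsf W=\sqrt{1+|\nabla U|^2},\qquad Z=\nabla U/\mathsf W,\qquad\Pi=I-Z\otimes Z.
\end{equation*}
Equation \eqref{eq:weak} says that $Z$ is tangent to $S$ and $\dv Z=\mathsf H$, where $\mathsf H=\lambda u_\e/m$. Note that $|\mathsf H|\le C$ and $\langle Z,\nabla\mathsf H\rangle\ge-C$. The Laplace--Beltrami operator of the graph is
\begin{equation*}
\Delta_\Sigma\psi=\mathsf W^{-1}\dv(\mathsf W\,\Pi\nabla\psi)=\Pi:\nabla^2\psi-\mathsf H\langle Z,\nabla\psi\rangle.
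\end{equation*}
We have $\nabla_ZZ=\Pi\nabla\log\mathsf W$. Since $\nabla Z=\mathsf W^{-1}\Pi\nabla^2U$, the trace of its square is nonnegative, and
\begin{equation*}
\dv(\nabla_ZZ)=\tr\big((\nabla Z)^2\big)+\mathrm{Ric}(Z,Z)+\langle Z,\nabla\mathsf H\rangle\ge-C_0.
\end{equation*}
Enlarging $C_0$ if needed, we conclude that
\begin{equation}\label{eq:jacobi}
\Delta_\Sigma(\mathsf W^{-1})\le C_0\mathsf W^{-1}\quad\text{in }\Omega,\qquad\partial_\nu\log\mathsf W=-\langle Z,\nabla_Z\nu\rangle\le C_0\quad\text{on }S.
\end{equation}

\emph{Step 2: the weight.} Near $\partial\Gamma$, let $\rho$ be the distance to $\partial\Omega$. Let $s$ be the signed distance to $\partial\Gamma$ within $\partial\Omega$, extended as a constant along normal geodesics. Then $r=\sqrt{\rho^2+s^2}$ is comparable to $\dist(\cdot,\partial\Gamma)$.

As $r$ is a convex and Lipschitz function of $(\rho,s)$, we have $\Delta_\Sigma r\ge-C$ and $\Delta_\Sigma(r\rho)\ge-C$ where $r>0$. The vectors $\nabla\rho,\nabla s$ are orthonormal on $\partial\Gamma$, and the trace of $\Pi$ over any $2$-plane is at least $1$. So $\Delta_\Sigma r^2\ge1$ for small $r$. Put
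\begin{equation*}
\Psi=r(1+M_1\rho)+M_2r^2,\qquad M_1=2C_0+2.
\end{equation*}
Choose first $M_2$ large and then $r_0$ small, independently of $\e$ and $\lambda$, so that on $\{0<r\le r_0\}$
\begin{equation}\label{eq:weight}
\Delta_\Sigma\Psi\ge1>C_0\Psi,\qquad r\le\Psi\le2r.
\end{equation}
On $\partial\Omega$ we have $\partial_\nu\Psi=-M_1r$.

\emph{Step 3: the maximum principle.} Fix a small $\tau>0$. For small $\e$ and $\lambda$, the function $q=(\Psi-\tau)\mathsf W$ is smooth on the compact set $\overline\Omega\cap\{\Psi\ge\tau,\ r\le r_0\}$. Consider a point where it attains its positive maximum. If this point lies in $\Omega\cap\{r<r_0\}$, then by \eqref{eq:jacobi}
\begin{equation*}
\Delta_\Sigma\Psi=\Delta_\Sigma(q\mathsf W^{-1})\le q\,\Delta_\Sigma(\mathsf W^{-1})\le C_0(\Psi-\tau),
\end{equation*}
which contradicts \eqref{eq:weight}. If it lies in $S\cap\{r<r_0\}$, then $\partial_\nu\log q\le-M_1/2+C_0<0$, which is impossible.

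So the maximum lies on $\Gamma$ or on $\{r=r_0\}$. In the first case $\e q\le C$ by Proposition \ref{prop:approx}(3), and in the second case by Theorem \ref{thm:estimate}. The constant does not depend on $\tau$. Therefore $(\Psi-\tau)|\nabla u_\e|\le C$. Letting $\e$, $\lambda$ and $\tau$ tend to zero, in this order, proves the estimate on $\{r\le r_0\}$. Theorem \ref{thm:lipschitz} covers the rest of $\Omega$. The last assertion follows from $|\{r<t\}|\le Ct^2$.
\end{proof}

\subsection{Optimality}

In \cite[Example 4.7]{Gor}, the level lines of a solution on the disc form a fan at each end of $\Gamma$. A singularity of this strength occurs in every smooth geometry and for every integrand.

\begin{theorem}\label{thm:sharp}
Let $\phi$ be a smooth elliptic integrand, let $\Gamma$ have positive mean curvature, and let $y\in\partial\Gamma$. There is $\rho>0$ such that for every nonnegative $f\in C_c^\infty(B(y,\rho))$ with $f(y)>0$, the solution $u_f$ vanishes on $\partial\Omega\setminus\overline\Gamma$. Consequently, $u_f\notin W^{1,2}(\Omega)$, and $\dist(x,\partial\Gamma)|\nabla u_f(x)|$ does not tend to zero as $x\to y$.
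\end{theorem}

\begin{proof}
Let $s$ be a smooth function near $y$ with $\Gamma=\partial\Omega\cap\{s>0\}$ and with $\nabla s(y)$ a unit tangent vector. Put
\begin{equation*}
p=d-\tau s+Ls^2,\qquad X=\phi_\xi(x,\nabla p).
\end{equation*}
For small $\tau>0$ we have $X\cdot\nu<0$ at $y$. Since $\nabla s$ is not parallel to $\nabla p$ at $y$, we have there $\dv X=2L\,\phi_{\xi\xi}\nabla s\cdot\nabla s+O(1)>0$ for large $L$. Choose $r_1$ such that both inequalities hold in $B(y,r_1)$, and such that in this ball $p<0$ on $\Gamma$ and $p>0$ on $S=\partial\Omega\setminus\overline\Gamma$.

Let $t>0$ and $E=\{u_f>t\}$. By Lemma \ref{lem:basic}(3), $\chi_E$ is a solution whose datum is supported in $B(y,\rho)$. Comparison with $0$ and the Poincar\'e inequality give $|E|\le C\rho^{N-1}$. By Lemma \ref{lem:basic}(4), if $\rho$ is small, then $E\subset B(y,r_1/2)$.

Let $D=\Omega\cap B(y,r_1)\cap\{p>0\}$. We have $\phi^0(x,X)=1$, and $X\cdot\nu^D=-\phi(x,\nu^D)$ on $\{p=0\}$. With traces taken from $D$, the divergence theorem gives
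\begin{equation*}
\int_{E\cap D}\dv X\,dx\le\int_D|D\chi_E|_\phi-\int_{\partial D\cap\{p=0\}}\chi_E\,\phi(x,\nu^D)\,d\Hn.
\end{equation*}
The right side is nonpositive, by comparison of $\chi_E$ with $\chi_{E\setminus D}$. So $|E\cap D|=0$. As $t>0$ is arbitrary and $u_f\ge0$, we get $u_f=0$ on $S$.

In coordinates near $y$ which flatten $\partial\Omega$ and $\partial\Gamma$, consider the half-circles of small radius $r$ centred on $\partial\Gamma$ and orthogonal to it. Along each of them, $u_f$ changes by at least $f(y)/2$. So the supremum of $|\nabla u_f|$ near it is at least $c/r$, and $\int_\Omega|\nabla u_f|^2\,dx\ge c\int_0 dr/r=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anz} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{BGG} E. Bombieri, E. De Giorgi, E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

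\bibitem{BDM} E. Bombieri, E. De Giorgi, M. Miranda, \emph{Una maggiorazione a priori relativa alle ipersuperfici minimali non parametriche}, Arch. Ration. Mech. Anal. 32 (1969), 255--267.

\bibitem{BG} E. Bombieri, E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

\bibitem{CFM} V. Caselles, G. Facciolo, E. Meinhardt, \emph{Anisotropic Cheeger sets and applications}, SIAM J. Imaging Sci. 2 (2009), 1211--1254.

\bibitem{Dw} S. Dweik, \emph{$W^{1,p}$ regularity on the solution of the BV least gradient problem with Dirichlet condition on a part of the boundary}, Nonlinear Anal. 223 (2022); cvgmt paper 4952.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Giu} E. Giusti, \emph{Boundary value problems for non-parametric surfaces of prescribed mean curvature}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 501--548.

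\bibitem{Gor} W. G\'orny, \emph{Least gradient problem with Dirichlet condition imposed on a part of the boundary}, arXiv:2009.04048 (2020). Statements and numbering refer to the arXiv text.

\bibitem{GRS} W. G\'orny, P. Rybka, A. Sabra, \emph{Special cases of the planar least gradient problem}, Nonlinear Anal. 151 (2017), 66--95.

\bibitem{HKLS} H. Hakkarainen, R. Korte, P. Lahti, N. Shanmugalingam, \emph{Stability and continuity of functions of least gradient}, Anal. Geom. Metr. Spaces 3 (2015), 123--139.

\bibitem{JMN} R. L. Jerrard, A. Moradifam, A. I. Nachman, \emph{Existence and uniqueness of minimizers of general least gradient problems}, J. Reine Angew. Math. 734 (2018), 71--97.

\bibitem{Kor} N. J. Korevaar, \emph{Maximum principle gradient estimates for the capillary problem}, Comm. Partial Differential Equations 13 (1988), 1--31.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

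\bibitem{Lie} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{MRS} J. M. Maz\'on, J. D. Rossi, S. Segura de Le\'on, \emph{Functions of least gradient and $1$-harmonic functions}, Indiana Univ. Math. J. 63 (2014), 1067--1084.

\bibitem{Mur} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489--507.

\bibitem{Por} A. Porretta, \emph{On the regularity of the total variation minimizers}, arXiv:1909.01695 (2019).

\bibitem{Sim76} L. Simon, \emph{Interior gradient bounds for non-uniformly elliptic equations}, Indiana Univ. Math. J. 25 (1976), 821--855.

\bibitem{Sim87} L. Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. 26 (1987), 327--335.

\bibitem{SWZ} P. Sternberg, G. Williams, W. P. Ziemer, \emph{Existence, uniqueness, and regularity for functions of least gradient}, J. Reine Angew. Math. 430 (1992), 35--60.

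\bibitem{Ura} N. N. Ural'tseva, \emph{The solvability of the capillarity problem}, Vestnik Leningrad. Univ. (1973), no. 19, 54--64.

\bibitem{WWXZ1} G. Wang, W. Wei, C. Xia, X. Zhang, \emph{A half-space Liouville theorem for anisotropic minimal graph with free boundary}, Arch. Ration. Mech. Anal. 250 (2026), Paper No. 42.

\bibitem{WWXZ2} G. Wang, W. Wei, C. Xia, X. Zhang, \emph{Bernstein theorem for $3$-dimensional anisotropic minimal graphs with free boundary}, arXiv:2609.12630 (2026).

\bibitem{Zun} A. Zuniga, \emph{Continuity of minimizers to weighted least gradient problems}, Nonlinear Anal. 178 (2019), 86--109.

\end{thebibliography}

\end{document}
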